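# Exact Relaxation Law and Aging Statistics of a Sandpile with Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avalanches that make later avalanches less likely provide a simple mechanism for slow relaxation. We solve the Bethe lattice sandpile of Vázquez, Sotolongo-Costa and Brouers for large piles, with an error bound that is uniform over all times. The power law $t^{-\alpha}$ seen in their simulations is a transient. We find its exponent in closed form and show that the true tail is $1/\ln t$. The time between avalanches has tail exponent $\beta=0$. For a feedback that does give a power tail, the exponents obey $\alpha=\beta/(1-\beta)$ instead of $\alpha=\beta$. The aging fluctuations converge to an Ornstein–Uhlenbeck process in $\ln t$, so the statistics is neither renewal nor log-Poisson. The logarithmic tail is also proved beyond mean field, for avalanches on a two-dimensional slope.

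PACS numbers: 45.70.Ht, 61.20.Lc, 05.40.-a

In 1905 Phillips reported that rubber, glass and metal wires under constant load stretch as the logarithm of time [1]. Similar creep has since been found in many disordered materials. Over a few decades a logarithm is hard to tell from a power law with a small exponent, so data alone often leave the form of a long time tail undecided.

Slow relaxation comes with aging, the dependence of the response on the age $t_w$ of the sample. Two statistical pictures are in common use. In trap models the events form a renewal process with broadly distributed waiting times [2]. In record dynamics they form a Poisson process in $\ln t$ [3]. Boettcher, Robe and Sibani argued for the second picture from the exponential distribution of logarithmic intervals between events [4]. Logarithmic laws have also been obtained from aging waiting times [5] and from thermal avalanches [6].

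Vibrated sandpiles offer a simple setting for these questions. Jaeger, Liu and Nagel described the decay of the slope by a deterministic rate equation with an activation barrier [7], and a similar equation describes Brownian heaps [8]. These equations give a logarithm, but they contain neither avalanches nor fluctuations. Vázquez, Sotolongo-Costa and Brouers [10] supplied both through a branching process with feedback, related to that of Ref. [9]. From simulations they reported a tail $t^{-\alpha}$, aging, and a density $\Delta^{-1-\beta}$ of times between avalanches with $\beta=\alpha$. Ref. [11] reached the same conclusions. To our knowledge neither exponent has been derived.

In this paper we solve that model for large piles. We obtain the whole relaxation curve, the aging function, the fluctuations about it, and the distribution of waiting times. We then treat other feedbacks and avalanches that are not mean field. All results are analytical.

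The model of Ref. [10] is the following. A pile of $N$ grains with base size $x$ has slope angle $\theta$. At each time step a cascade starts from one node. Each node independently produces $F\ge2$ nodes with probability $p$, and none otherwise. The $S$ nodes of generation $n$ leave the pile, so that $N_{t+1}=N_t-S$. An avalanche is a step with $S>0$. The feedback is

$$
p=e^{-cx^3/N},\qquad N=Bx^3\tan\theta,\qquad n=x/\cos\theta . \tag{1}
$$

The pile starts at the angle of repose $\theta_c$, where the branching ratio $m=Fp$ equals one. Hence $N_0=N_c=cx^3/\ln F$ and $\tan\theta_c=c/(B\ln F)$. The process stops when $N\le0$, and the relaxation function is $\phi(t)=\max(N_t,0)/N_c$. Ref. [10] does not specify how $n$ is rounded. We choose at random between $\lfloor n\rfloor$ and $\lfloor n\rfloor+1$, with weights such that $\langle S\rangle=m^n$.

At fixed $x$ this is a finite Markov chain, which empties with an exponential tail. A long time tail is therefore a statement about large $x$. Below, $C$ and the constants in $O(\cdot)$ do not depend on $x$ or $t$.

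Let $r(N)=\langle S\rangle$ and $q(N)=\mathrm{Prob}(S>0)$, both zero for $N\le0$. With $u=N/N_c$, Eq. (1) gives $r=e^{-V}$, where

$$
V=\frac{v(u)}{\alpha},\qquad v(u)=(1-u)h(u),\qquad h(u)=\sqrt{\frac{\cos^2\theta_c}{u^2}+\sin^2\theta_c}\,, \tag{2}
$$

and we have introduced the first of the two constants

$$
\alpha=\frac{\cos\theta_c}{x\ln F},\qquad t_0=\alpha N_c . \tag{3}
$$

We need one estimate on avalanche sizes, which comes from the usual comparison with a linear fractional generating function [12]. Let $Z_k$ be the size of generation $k$, $g_k=\langle e^{\lambda Z_k}\rangle-1$, and $b=(F-1)/2$. Since $\binom Fj\le Fb^{j-1}$,

$$
g_{k+1}=p\left[(1+g_k)^F-1\right]\le \frac{mg_k}{1-bg_k}\qquad (bg_k<1).
$$

Starting from $g_0\le\lambda/(1-\lambda/2)$, induction gives $g_k\le\lambda m^k/(1-\lambda K_k)$ for $\lambda K_k<1$, where $K_k=\frac12+b\sum_{j<k}m^j$. The standard second moment formula reads $\langle Z_k^2\rangle=2K_km^k$. Averaging over the two depths, we get

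$$
\langle e^{\lambda S}\rangle-1\le\frac{\lambda r}{1-\lambda K},\qquad 0<\lambda<1/K, \tag{4}
$$

with $K=K(N)=K_{\lfloor n\rfloor+1}\le Cx$.

For any nonnegative integer variable, expansion of Eq. (4) to second order and the Cauchy–Schwarz inequality give

$$
\langle S^2\rangle\le2Kr,\qquad r\le2Kq,\qquad K\ge\tfrac12 . \tag{5}
$$

Standard fluid limit theorems [13] control a Markov chain over a bounded range of rescaled time. Here the time scales span a range exponential in $x$, so a uniform estimate is needed. The following one makes no reference to the Bethe lattice.

**Result 1.** *Let the avalanche sizes be integers obeying Eq. (4) with a common $K$. Let $r$ be positive, continuous and nondecreasing on $(0,N_c]$, with $\int_0 dN/r=\infty$. Let $y(t)$ solve $\dot y=-r(y)$, $y(0)=N_c$. For $0<\delta\le1/2$ and $w>0$,*

$$
y\big((1+\delta)t\big)-w-1\le N_t\le y\big((1-\delta)t\big)+w+1\quad\text{for all }t, \tag{6}
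$$

*except with probability at most $2(N_c+2)^2e^{-\delta w/2K}$.*

The proof uses exponential Lyapunov functions, in the manner of Hajek [14]. Put $\lambda=\delta/2K$. Primed averages are conditional on the past up to time $t$.

For the lower bound, let $y_t=y((1+\delta)t)$ and $W_t=e^{\lambda(y_t-N_t)}$. Equation (4) gives

$$
\langle W_{t+1}\rangle'\le e^{\lambda(y_{t+1}-N_t)}\left[1+\lambda(1+\delta)r(N_t)\right].
$$

If $N_t\le y_{t+1}$, then $(1+\delta)r(N_t)\le y_t-y_{t+1}$ by monotonicity, and the right side is at most $W_t$. Otherwise the exponential is at most $\min(1,W_t)$, and by Eq. (5) the right side is at most $W_t+q(N_t)$. The sum $\sum_t\langle q(N_t)\rangle$ is the mean number of avalanches, which is at most $N_c+1$. Thus $\langle W_t\rangle\le N_c+2$ for every $t$.

For the upper bound, let $y_t=y((1-\delta)t)$ and $W_t=e^{\lambda(N_t-y_t)}$. Put $d_t=y_t-y_{t+1}\le(1-\delta)r(y_t)$. By Eq. (5), $\lambda d_t\le1/4$ and

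$$
\langle e^{-\lambda S}\rangle\le1-\lambda r+\lambda^2Kr\le e^{-\lambda(1-\delta)r}.
$$

If $N_t\ge y_t$, this gives $\langle W_{t+1}\rangle'\le W_t$. Otherwise $W_t<1$, and $\langle W_{t+1}\rangle'\le W_te^{\lambda d_t}\le W_t+2\lambda d_t$. Since $\sum_td_t\le N_c$ and $\lambda\le1/2$, we again have $\langle W_t\rangle\le N_c+2$.

In either case Markov's inequality bounds the probability of a deviation larger than $w$ at a given time by $(N_c+2)e^{-\lambda w}$. Now divide time into at most $N_c+1$ intervals on which $\lfloor y_t\rfloor$ is constant. Since $N_t$ never increases, it suffices to check the upper bound at the start of each interval, and the lower bound at its end (as a limit, for the last interval). Adding the probabilities proves Result 1.

We now apply this to the pile. Let $\Phi$ be the inverse of the decreasing function $v$ in Eq. (2).

**Result 2.** *With probability $1-O(x^{-4})$, simultaneously for all $t\ge0$,*

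$$
\phi(t)=\Phi(z)+O\big(x^{-3/2}\sqrt{\ln x}\,\big),\qquad z=[1+O(1/x)]\,\alpha\ln(1+t/t_0). \tag{7}
$$

*The same formula holds for the average of $\phi$ over realizations.*

To prove it, introduce the slope of the barrier, $a(N)=-dV/dN=|v'(u)|/t_0$. We have $|v'|=h+(1-u)\cos^2\theta_c/(u^3h)$ and $\max(1,\cos\theta_c/u)\le h\le1/u$. These give

$$
\max\left(1,\frac{\cos^2\theta_c}{u^2}\right)\le|v'|\le\frac1{u^2},\qquad 0\le v''\le\frac5{u^3}.
$$

Therefore $|a'|/a^2=\alpha v''/v'^2=O(1/x)$, uniformly in $N$. Along the solution $y(t)$, the quantity $1/(ar)$ starts at $t_0$ and has time derivative $1+a'/a^2$. Consequently

$$
a(y)\,r(y)=\frac{1+O(1/x)}{t+t_0}. \tag{8}
$$

The left side is $dV(y)/dt$, so integration gives $v(y/N_c)=z$.

Equation (8) also gives $|dy/d\ln t|\le2t_0=O(x^2)$. Take $\delta=\sqrt{(\ln x)/x}$ and $w=20K(\ln x)/\delta$ in Result 1, with $K=Cx$. Then, with probability $1-O(x^{-4})$,

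$$
|N_t-y(t)|\le Cx^{3/2}\sqrt{\ln x}\quad\text{for all }t. \tag{9}
$$

Dividing by $N_c$ proves Result 2.

The rounding convention does not affect Eq. (7). With any other rounding, $\langle S\rangle$ lies between the increasing functions $e^{-(1\pm1/x)V}$. Each half of the proof of Result 1 works with the appropriate one of them, and this changes $z$ only by a factor $1+O(1/x)$.

Equation (7) contains two regimes. Since $\Phi(z)=e^{-z}+O(z^2)$ for small $z$, and $\Phi(z)\sim\cos\theta_c/z$ for large $z$,

$$
\phi(t)\simeq(1+t/t_0)^{-\alpha}\quad(\ln t\ll x),\qquad
\phi(t)\simeq\frac{x\ln F}{\ln t}\quad(x\ll\ln t\ll x^2). \tag{10}
$$

The power law of Ref. [10] is thus a transient, and its exponent is given by Eq. (3). That formula decreases with both $x$ and $c$, which are the two trends reported there.

Ref. [11] fitted $\alpha\simeq0.089$ for $x=10$ and $c=1$, without stating $F$ or $B$. As an illustration only, $F=2$ and $B=1$ give $\alpha=0.082$. For these values the leading order local exponent, $\alpha/(u|v'(u)|)$, stays within 5% of $\alpha$ for $0.6\le u\le1$. This range covers more than two decades of time, so a power law fit would look convincing.

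We turn to aging. A subscript $w$ denotes evaluation at $y(t_w)$. Suppose $\ln t_w\le Mx$ and $t\le M(t_w+t_0)$, with $M$ fixed. Then $u$ is bounded away from zero and $a$ is of order $x^{-2}$. Between $t_w$ and $t_w+t$ the barrier $V$ changes by $O(1)$, so $a$ changes by a factor $1+O(1/x)$. Equations (8) and (9) give, with the same probability as before,

$$
\frac{N_{t_w+t}}{N_{t_w}}=1-\frac{\alpha}{u_w|v'(u_w)|}\left[\ln\left(1+\frac{t}{t_w+t_0}\right)+O\left(\sqrt{\frac{\ln x}{x}}\right)\right]. \tag{11}
$$

For $t_w\gg t_0$ this is full aging in $t/t_w$, with an explicit amplitude that drifts slowly with age.

A log-Poisson process would give the same logarithm. The fluctuations tell the two apart.

**Result 3.** *Let $x\to\infty$ with $t_w/t_0\to\infty$ and $\ln t_w\le Mx$. Put $\kappa_w=(F-m_w)/(1-m_w)$. Then*

$$
\sqrt{2a_w/\kappa_w}\;\big[N_t-y(t)\big],\qquad t=t_we^{\eta}, \tag{12}
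$$

*converges in finite dimensional distributions to the stationary Gaussian process with zero mean and covariance $e^{-|\eta-\eta'|}$.*

The idea of the proof is to read the number of grains as a clock, which removes the restoring force. Let $T=O(t_w)$ be the largest time considered, and fix $u_0>0$ with $y(T)\ge2u_0N_c$. Define

$$
\tau(N)=\int_N^{N_c}e^{V(N')}dN',
$$

where $V$ is continued by its tangent below $u_0N_c$. Then $\tau(y(t))=t$ for $t\le T$, and the slope of $V$ is everywhere bounded by some $\bar a=O(x^{-2})$. We discard all steps from the first violation of Eq. (9) onward. This alters the process with probability tending to zero.

First we estimate the coefficients. Put $L_t=\ln(1+t/t_0)$, and note that $m=e^{-V/n}$ with $V=O(x)$. The formula for $K_k$ gives $K(N)\le Cx/(1+V)$, while $\kappa_w$ is of order $x/L_{t_w}$. Equations (8) and (9) then give, for $t\le T$,

$$
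\frac1{r(N_t)}=[1+o(1)]\,a(y(t))\,(t+t_0),\qquad K(N_t)\le\frac{Cx}{1+L_t}.
$$

It follows that

$$
\frac{K(N_t)}{r(N_t)}\le C\kappa_wa_wt_w,\qquad \sum_{t\le T}K(N_t)\le C\kappa_wt_w . \tag{13}
$$

The first bound holds because $(t+t_0)/(1+L_t)$ is increasing. The second follows by splitting the sum at $\sqrt{Tt_0}$.

Now fix $\epsilon>0$ and consider $\epsilon t_w\le t\le T$. In this range $V(N_t)=V_w+O(1)\to\infty$, so $m^n\to0$. The formula $\langle Z_k^2\rangle=2K_km^k$ gives $\langle S^2\rangle'/r=\kappa_w[1+o(1)]$. Also $K\le C\kappa_w$ and $1/r=a_wt[1+o(1)]$.

Next we estimate the increments $X_t=\tau(N_{t+1})-\tau(N_t)$. They satisfy $S/r\le X_t\le Se^{\bar aS}/r$, where $r=r(N_t)$. Equation (4) at $\lambda=1/2K$ implies $\langle S^je^{S/4K}\rangle\le C_jK^{j-1}r$ for $j\ge1$. Since $\bar aK\to0$,

$$
\langle X_t\rangle'=1+O(\bar aK),\qquad
\langle X_t^2\rangle'=\frac{\langle S^2\rangle'}{r^2}+O\left(\frac{\bar aK^2}{r}\right),\qquad
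\langle X_t^3\rangle'=O\left(\frac{K^2}{r^2}\right).
$$

Let $\sigma^2=\kappa_wa_wt_w^2$, and note that $\kappa_wa_w=O(1/x)$. By Eq. (13), the accumulated drift of $\tau(N_t)-t$ is $O(\sigma\sqrt{\kappa_wa_w})=o(\sigma)$. The sum of conditional third moments is $O(\sigma^3\sqrt{\kappa_wa_w})=o(\sigma^3)$. Times before $\epsilon t_w$ contribute at most $C\epsilon\sigma^2$ to the sum of conditional variances, and each later time contributes $\kappa_wa_wt[1+o(1)]$. Up to time $t_we^\eta$ that sum is therefore $\sigma^2[e^{2\eta}/2+o(1)]$.

A martingale is asymptotically Gaussian if its summed conditional variances converge in probability to a constant and its summed conditional absolute third moments tend to zero [15]. Applied to linear combinations, this shows that $[\tau(N_t)-t]/\sigma$ converges to $\mathcal B(e^{2\eta}/2)$, where $\mathcal B$ is a Brownian motion. Finally, Eq. (9) gives

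$$
\tau(N_t)-t=-[1+o(1)]\,a_wt\,[N_t-y(t)].
$$

The limit of Eq. (12) is thus $-\sqrt2\,e^{-\eta}\mathcal B(e^{2\eta}/2)$, which has the stated covariance. This proves Result 3.

Consider the number of grains lost between $t_w$ and a later time $t$. To leading order it is $a_w^{-1}\ln(t/t_w)$, and its limiting variance is $(\kappa_w/a_w)(1-t_w/t)$. Log-Poisson avalanches with the same mean loss and the same size distribution would have variance $(\kappa_w/a_w)\ln(t/t_w)$. The ratio contains no parameter of the model:

$$
\frac{\text{variance}}{\text{log-Poisson variance}}=\frac{1-t_w/t}{\ln(t/t_w)} . \tag{14}
$$

The variance saturates because an excess of avalanches lowers the slope and is compensated later. The mechanism is known from self-correcting point processes [16], which have an exactly exponential rate and correspond to the present dynamics in the variable $\ln t$. Result 3 shows that it emerges from the branching dynamics, at all ages from $t_w\gg t_0$ up to $e^{Mx}$, although the avalanche sizes themselves change with age.

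Single intervals do not reveal this compensation. Let $s=r/q\le2K$ be the mean size of an avalanche in the current state. After an avalanche at time $t_k$, of order $t_w$, the next wait is geometric with mean $s/r\simeq a_ws\,t_k$. This mean diverges but is $o(t_k)$. Hence $\ln(t_{k+1}/t_k)$, in units of $a_ws$, is asymptotically exponential. Exponential logarithmic intervals, the diagnostic used in Ref. [4], therefore do not by themselves imply a log-Poisson process. Equation (14) provides a test that separates the two cases.

We next consider the distribution of the times $\Delta$ between avalanches over the whole relaxation. Let $q_k=\mathrm{Prob}(Z_k>0)$ and $s_k=m^k/q_k$. The recursion $q_{k+1}=p[1-(1-q_k)^F]$ is equivalent to

$$
s_{k+1}=s_k+m^k\psi(q_k),\qquad \psi(q)=\frac F{1-(1-q)^F}-\frac1q,\qquad s_0=1. \tag{15}
$$

The function $\psi$ is continuous and nonnegative on $[0,1]$, with $\psi(1)=F-1$. Since $m=F^{1-1/u}$, the sequence $s_k$ converges uniformly on $u\le1-\epsilon$. Its limit $s_\infty(u)$ is continuous, and tends to $F$ as $u\to0$.

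**Result 4.** *For fixed $z>0$ and $x\to\infty$, in probability,*

$$
\frac1{N_c}\,\#\{\text{waiting times longer than }e^{z/\alpha}\}\to\int_0^{\Phi(z)}\frac{du}{s_\infty(u)} . \tag{16}
$$

*The total number of avalanches obeys the same formula with upper limit 1.*

For the proof, let avalanche $i$ start from $u_iN_c$ grains. Call its size $S_i$, its conditional mean size $s^{(i)}$, and the preceding wait $\Delta_i$. There are at most $N_c+1$ avalanches. By Eq. (5), $1\le s^{(i)}\le2K$, and the conditional second moment of $S_i$ is at most $2Ks^{(i)}\le4K^2$. Since $K^2=o(N_c)$, Chebyshev's inequality gives $\max_iS_i=o(N_c)$ in probability.

Fix a closed interval $I\subset(0,1)$. The sum of $S_i/s^{(i)}-1$ over avalanches with $u_i\in I$ is a martingale, of variance at most $2K(N_c+1)=o(N_c^2)$. The number of these avalanches is therefore $\sum S_i/s^{(i)}+o(N_c)$. After division by $N_c$ this is a Riemann sum for $\int_Idu/s_\infty$. At most $2\epsilon N_c+2$ avalanches start within $\epsilon$ of $u=0$ or $u=1$, so the ends are negligible.

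Finally, $\Delta_i$ is geometric with mean $s^{(i)}e^{V}$. It lies outside $[x^{-5}e^V,x^5e^V]$ with probability $O(x^{-4})$. Hence, with probability $1-O(1/x)$, all waits satisfy $\alpha\ln\Delta_i=v(u_i)+O(x^{-1}\ln x)$. This proves Result 4.

For large $z$ the right side of Eq. (16) is asymptotic to $\cos\theta_c/(Fz)$. The number of waits longer than $\Delta$ is then

$$
\frac{cx^4}{F\ln\Delta}, \tag{17}
$$

which corresponds to a coarse grained density proportional to $1/(\Delta\ln^2\Delta)$. Thus $\beta=0$. A density $\Delta^{-1-\alpha}$ would instead have given a tail $e^{-z}$ in Eq. (16).

It remains to see how much depends on the feedback and on the mean field approximation. From here on the depth $n$ is an integer independent of $N$.

**Result 5.** *Assume the hypotheses of Result 1, with $K=O(n)$ and $N_c$ of order $n^3$. Suppose that $-n^{-1}\ln r(uN_c)\to\gamma(u)\ge0$ as $n\to\infty$, where $\gamma(0^+)=\infty$ and $\gamma$ is strictly decreasing wherever it is positive. Then for every $z>0$, in probability,*

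$$
\phi(e^{zn})\to U(z)=\sup\{u:\gamma(u)>z\}. \tag{18}
$$

Indeed, the time at which $y$ reaches $uN_c$ lies between $\epsilon N_c/r((u+\epsilon)N_c)$ and $N_c/r(uN_c)$. It is exponentially larger than $e^{zn}$ if $u<U(z)$, and exponentially smaller if $u>U(z)$. Result 1 with $\delta=1/2$ and $w=n^2$ completes the proof.

On the Bethe lattice $\gamma=-\ln[Fp(u)]$. A power tail, in the sense $\ln U(z)\sim-z/\mu$, therefore occurs if and only if $\ln p\sim\mu\ln u$ as $u\to0$. Contrary to the suggestion of Ref. [10], the form of the feedback decides the form of the tail, and not only its exponent.

The case $p=u^\mu/F$ can also be solved at fixed $n$, with $\mu n>1$ and $N_c\to\infty$. Result 1 with $\delta=N_c^{-1/3}$ and $w=N_c^{1/2}$ gives, uniformly in time and in probability,

$$
\phi(t)=\left[1+(\mu n-1)\,t/N_c\right]^{-1/(\mu n-1)}+o(1).
$$

Avalanche $i$ is preceded by a wait longer than $\Delta$ with conditional probability $(1-q_n)^\Delta$, evaluated at $u_i$. The martingale count used for Result 4 shows that the number of such waits, divided by $N_c$, converges to $\int_0^1(1-q_n)^\Delta\,du/s_n$. As $u\to0$, Eq. (15) gives $s_n\to F$ and $q_n\sim u^{\mu n}/F$. For large $\Delta$ the integral is therefore proportional to $\Delta^{-1/\mu n}$. The two tail exponents are

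$$
\beta=\frac1{\mu n},\qquad \alpha=\frac1{\mu n-1}=\frac{\beta}{1-\beta}. \tag{19}
$$

The relation $\alpha=\beta$ was obtained in Ref. [10] by superposing exponential relaxations, as if they ran in parallel. In the pile the waits follow one another, and that relation is correct only to first order in $\beta$.

Finally, we replace the tree by a two-dimensional slope, on which branches can merge. Following the suggestion of Ref. [17], let each avalanche be a cluster of directed bond percolation on the tilted square lattice. Take $p=e^{-cx^3/N}$ and $n$ proportional to $x$, and define $N_c$ by $p(N_c)=p_c$. Let $S$ be the number of sites reached in row $n$.

Since $S\le n+1$, convexity gives Eq. (4) with $K=(n+1)/2$. The mean $r_n(p)$ is continuous and increasing in $p$, and $p^n\le r_n\le(2p)^n$. It also satisfies $r_{n+k}\le r_nr_k$, so $\gamma=-\lim n^{-1}\ln r_n$ exists. Because $q_n\le r_n\le(n+1)q_n$, this limit is the inverse correlation length along the slope.

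For an increasing event $A$ depending on finitely many bonds, $\ln\mathrm{Prob}_p(A)/\ln p$ is nonincreasing in $p$ (Ref. [18], Theorem 2.38). Applied to the event that row $n$ is reached, this shows that $\gamma$ is strictly decreasing wherever it is positive. Result 5 therefore applies, and the pile relaxes so that its correlation length equals $n/\ln t$. The bounds on $r_n$ give $\gamma=cx^3/N+O(1)$, so for large $z$

$$
N_t\simeq\frac{cx^3\,n}{\ln t}. \tag{20}
$$

With $n=x$ this is the tail of Eq. (10), with the same amplitude. Correlations between branches leave it unchanged.

In conclusion, the sandpile of Ref. [10] relaxes according to Eq. (7) at all times. Its reported power law is the first part of that curve, with the exponent of Eq. (3), and its actual tail is logarithmic on both the tree and the plane. Its aging belongs to neither of the two usual statistical pictures. The waiting times grow with age, so there is no renewal, and the fluctuations saturate, so the process is not log-Poisson. We have proved the fluctuation law only for the Bethe lattice, and only for ages with $\ln t_w=O(x)$. Whether a real vibrated pile follows it could be decided by measuring the ratio in Eq. (14).

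---

[1] P. Phillips, Phil. Mag. **9**, 513 (1905).

[2] J.-P. Bouchaud, J. Phys. I France **2**, 1705 (1992).

[3] P. Sibani and P. B. Littlewood, Phys. Rev. Lett. **71**, 1482 (1993).

[4] S. Boettcher, D. M. Robe and P. Sibani, Phys. Rev. E **98**, 020602(R) (2018); arXiv:1803.06580.

[5] M. A. Lomholt, L. Lizana, R. Metzler and T. Ambjörnsson, Phys. Rev. Lett. **110**, 208301 (2013).

[6] D. J. Korchinski, D. Shohat, Y. Lahini and M. Wyart, Phys. Rev. X **15**, 031024 (2025).

[7] H. M. Jaeger, C.-h. Liu and S. R. Nagel, Phys. Rev. Lett. **62**, 40 (1989).

[8] A. Bérut, O. Pouliquen and Y. Forterre, Phys. Rev. Lett. **123**, 248005 (2019).

[9] S. Zapperi, K. B. Lauritsen and H. E. Stanley, Phys. Rev. Lett. **75**, 4071 (1995).

[10] A. Vázquez, O. Sotolongo-Costa and F. Brouers, arXiv:cond-mat/9710067.

[11] O. Sotolongo-Costa, A. Vázquez and J. C. Antoranz, arXiv:cond-mat/9901086.

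[12] A. Agresti, Adv. Appl. Probab. **6**, 322 (1974).

[13] T. G. Kurtz, J. Appl. Probab. **7**, 49 (1970); R. W. R. Darling and J. R. Norris, Probab. Surveys **5**, 37 (2008).

[14] B. Hajek, Adv. Appl. Probab. **14**, 502 (1982).

[15] P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application* (Academic Press, New York, 1980), Corollary 3.1.

[16] V. Isham and M. Westcott, Stoch. Proc. Appl. **8**, 335 (1979); D. Vere-Jones, J. Phys. Earth **26**, 129 (1978).

[17] H. Hinrichsen, A. Jiménez-Dalmaroni, Y. Rozov and E. Domany, arXiv:cond-mat/9909376.

[18] G. Grimmett, *Percolation*, 2nd ed. (Springer, Berlin, 1999).
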